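# Permanent quantum spikes in the homogeneous BKL dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strange spikes are steep profiles that develop in the homogeneous sector of the Belinskii–Khalatnikov–Lifshitz scenario when a curve of initial data crosses $C_1=0$. The evidence that they survive quantization has been numerical. It concerns mild, periodic features of states that obey the constraint only on average. We prove that they survive as permanent, exponentially narrowing structures, for exact solutions of the untruncated quantum constraint with a scalar clock. For an ordinary scalar field we find the late-time profile for every contracting state, and a necessary and sufficient condition for a spike. For the opposite sign of the scalar kinetic term, spikes form for a dense set of contracting states. The spike in $\hat D_1$ keeps a finite height. The one in $\hat C_1$ fades, and for smooth wave packets it does so as the inverse clock time.

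## I. INTRODUCTION

According to Belinskii, Khalatnikov and Lifshitz (BKL) [1], neighbouring points evolve almost independently near a spacelike singularity. Ashtekar, Henderson and Sloan [2] described the dynamics at one point by three affine pairs $(C_I,D_I)$. Along a curve of initial data $C_1=\tilde x$, the point $\tilde x=0$ can miss a bounce that all its neighbours undergo. A narrowing profile then forms around it. This strange spike is the homogeneous counterpart of the spikes of Gowdy spacetimes [3].

Czuchry, Garfinkle, Klauder and Piechocki [4] argued from particular solutions of the quantum constraint that quantization removes these spikes. Góźdź, Piechocki, Plewa and Trześniewski [5] introduced a scalar clock and reached the opposite conclusion. They superposed two numerical eigenfunctions, imposed the constraint in the mean, and found that $\langle\hat C_1\rangle$ has an extremum at $\tilde x=0$ at periodic instants. That profile does not steepen at its centre, and no spike appears in $\hat D_1$. They left open whether quantum spikes can resemble the classical ones, and whether they are generic.

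We answer both questions for the Hamiltonian of [5], keeping all its terms and imposing the constraint exactly. Theorem 5 gives the distribution of the $\hat D_I$ at $\tilde x=\pm e^{-s\phi}$ as the clock time $\phi$ tends to infinity. Corollary 6 determines which states form a spike, and Theorem 7 gives the profile of $\hat C_1$.

Several ingredients are known. Cosmological billiards, classical and quantum, are treated in [6], and the suppression of oscillations by a scalar field in [7]. Reflection from a single exponential wall is the quantum Bianchi II problem [8], which Lo Franco and Montani [9] used to study the BKL map. We also use Howland's method [10], the pseudo-conformal arguments of [11], and the idea of the invariance principle of scattering theory [12]. What we add is control of the full quantum dynamics in the joint limit $\tilde x\to0$, $\phi\to\infty$, which is where the spike appears.

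Section II describes the classical spike and the bounces that follow it. Section III solves the quantum dynamics at and near its centre. Section IV derives the quantum spikes, and Sec. V concludes. A one-dimensional scattering result is proved in the Appendix.

## II. CLASSICAL LEVEL

### A. Phase space

The nonzero brackets are $\{C_I,D_I\}=C_I$ and $\{\phi,\pi_\phi\}=1$. The constraint of [5] can be written as

$$
W+\frac{\kappa}{2}\pi_\phi^2=0,\qquad W=-2Q(D)-\frac12Q(C),\qquad Q(k)=\sum_Ik_I^2-2\sum_{I<J}k_Ik_J . \tag{1}
$$

An ordinary scalar field has $\kappa=-1$, while the examples of [5] have $\kappa=+1$. We treat both signs and take the branch $d\phi/dt=\kappa\pi_\phi>0$.

When the $C_I$ are negligible, $D$ has a constant value $k$. Define

$$
\lambda(k)=-2Q(k),\qquad v_I(k)=\frac{\partial\lambda}{\partial k_I}=4(k_1+k_2+k_3-2k_I),\qquad p=\sqrt{2|\lambda|},\qquad w=\frac vp . \tag{2}
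$$

Then $\ln|C_I|$ has velocity $v_I$ in the time $t$, and velocity $w_I$ in the time $\phi$. The momenta for which $C_2$ and $C_3$ decay form the set

$$
\Lambda=\{v_2<0,\ v_3<0\}=\{|k_2-k_3|<-k_1\}.
$$

The constraint selects the subset $\Lambda_\kappa=\{k\in\Lambda:-\kappa\lambda(k)>0\}$.

### B. Classical spikes

Put $L=\ln(1/|\tilde x|)$ and $\nu=v_1/4$, and suppose $\nu>0$. If $C_2$ and $C_3$ are dropped, the solution with $C_1(0)=\tilde x$ is [4,5]

$$
D_1=k_2+k_3+\nu\tanh\xi,\qquad C_1=2\nu\,\mathrm{sgn}(\tilde x)\,\mathrm{sech}\,\xi,\qquad \xi=w_1\phi-L-\ln4\nu+O(\tilde x^2). \tag{3}
$$

Thus $D_1$ rises by $2\nu$ outside a core of width about $e^{-w_1\phi}$. The natural coordinate across the spike is $s=L/\phi$.

### C. Successive bounces

The first bounce may trigger others, which (3) omits. We describe them by a billiard in the octant $X_I\le0$. Here $X_I$ stands for $L^{-1}\ln|C_I|$, and the time is $\tau=t/L$.

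The particle leaves $-e_1=(-1,0,0)$ with velocity $v(k)$, where $k\in\Lambda$. At the wall $X_I=0$ its velocity is mapped by $r_I$, where

$$
r_1v=(-v_1,\ v_2+2v_1,\ v_3+2v_1)
$$

and $r_2,r_3$ follow by permutation. Its momentum is mapped by $r_I^{T}$. This map preserves $\lambda$, raises $k_I$ by $v_I/2>0$, and fixes the other two components.

The $r_I$ preserve the Lorentzian form $q(X)=\sum_{I<J}X_IX_J$, and $q(v(k))=8\lambda(k)$. If $g$ is the product of the reflections made so far, then

$$
X(\tau)=g\,(\tau v-e_1),\qquad q(X(\tau))=8\tau\,(|k_1|+\lambda\tau). \tag{4}
$$

Set $\tau_*=\infty$ for $\lambda>0$, and $\tau_*=|k_1|/|\lambda|$ for $\lambda<0$.

**Lemma 1.** *For $0<\tau<\tau_*$ the trajectory meets no edge of the octant, and its reflection times do not accumulate. If $\lambda>0$, the total number of reflections is finite.*

*Proof.* The form $q$ vanishes on the edges, whereas (4) is positive. Let $\tau$ range over a compact subinterval of $(0,\tau_*)$, or over a half-line $[\tau_1,\infty)$ with $\tau_1>0$ if $\lambda>0$. Then $v-e_1/\tau$ stays in a compact subset of $\{q>0\}$.

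The same holds for its image $X/\tau$ under $g$. Indeed, the image has the same value of $q$ and lies in the octant. The sum of its components is bounded below, because each reflection strictly increases $\sum_I\dot X_I$.

Lorentz transformations that map some point of one such compact set into another form a bounded set. The matrices $g$ are integral, so only finitely many occur. None occurs twice, since $\sum_I(gv)_I$ increases at each reflection. ∎

The coordinate $s$ corresponds to the time $\tau_s=1/(sp)$. Let $R_sk$ be the momentum after all reflections at times less than $\tau_s$. It is defined for every $s\in[0,\infty]$ if $\lambda>0$. If $\lambda<0$, it is defined for

$$
s>s_*(k):=\frac{p(k)}{2|k_1|}.
$$

We put $s_*=0$ when $\lambda>0$. Three properties will be needed.

**(a)** The component $(R_sk)_1$ is non-increasing in $s$. The first reflection, if there is one, occurs at wall 1 at the time $1/v_1$. Hence $R_sk=k$ for $s\ge w_1$, and $(R_sk)_1\ge k_1+2\nu$ for $s<w_1$.

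**(b)** If $\lambda<0$, then $s_*<w_1$. In this case $q(v)<0$ forces $v_1>0$, and $q(X(1/v_1))=v_2v_3/v_1^2>0$.

**(c)** For $0<s<\infty$, call $k$ *regular* if $\tau_s$ is not a reflection time. For $s=0$, call it regular if all $v_I(R_0k)<0$. For $s=\infty$ there is no condition. The sequence of walls is constant near a regular point. Almost every $k$ in the domain of $R_s$ is regular, because the others solve one of the countably many equations $(gv(k))_I=s\,p(k)(ge_1)_I$. Each of these defines a null set, since the left side is a nonzero linear form and $Q$ has rank three.

For the example of [5], where $k_2=-2$, $k_3=-1$ and $\kappa=\pi_\phi=1$, the bounce (3) occurs at $s=2\sqrt{33}$. A second bounce, at wall 2, follows at $s=\sqrt{33}-4$.

## III. QUANTUM LEVEL

### A. Representation of the affine group

We set $\hbar=1$ and fix $\sigma=\pm1$. On $\mathcal K=L^2(\mathbb R^3,d^3u)$ let

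$$
\hat D_I=-i\frac{\partial}{\partial u_I},\qquad \hat C_1=\tilde x\,e^{u_1},\qquad \hat C_2=e^{u_2},\qquad \hat C_3=\sigma e^{u_3}. \tag{5}
$$

For $\tilde x\neq0$, the coordinates $z=u-Le_1$ give $|\hat C_I|=e^{z_I}$. This is the representation of [5] on one octant, and the differential operators below do not mix octants. A fixed function of $u$ describes a state whose $C_1$ has been dilated by the factor $\tilde x$.

At $\tilde x=0$, Eq. (5) is the representation attached to the orbits $C_1=0$. The model is of Bianchi type VIII or IX for $\tilde x\ne0$, and of type VI$_0$ or VII$_0$ at $\tilde x=0$.

The operator $\lambda(\hat D)-\frac12Q(\hat C)$ on $C_c^\infty(\mathbb R^3)$ is symmetric and real, so it has self-adjoint extensions. For each $\tilde x$, let $\hat W_{\tilde x}$ be **any** one of them. We often omit the subscript. A momentum amplitude $b(k)$ is identified with its inverse Fourier transform in $u$.

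### B. Imposition of the dynamical constraint

We impose the strong Dirac condition

$$
\Big(-\frac\kappa2\frac{\partial^2}{\partial\phi^2}+\hat W\Big)\Psi=0. \tag{6}
$$

Call $\psi$ *physical* if it belongs to the spectral subspace on which $-\kappa\hat W>0$. For such a state,

$$
\Psi(\phi)=e^{-i\phi h(\hat W)}\psi,\qquad h(\lambda)=\mathrm{sgn}(\lambda)\sqrt{2|\lambda|}, \tag{7}
$$

solves (6) exactly, in the sense of distributions. Since $h'=1/p>0$, this is the branch chosen in Sec. II.

At $\tilde x=0$ the operator $\hat D_1$ is conserved. Call a state *contracting* if it lies in the subspace $\hat D_1<0$. The complementary states are related to these by time reversal.

An *admissible family* consists of normalized physical states $\psi_{\tilde x}$, defined near $\tilde x=0$, such that $\psi_0$ is contracting and $\|\psi_{\tilde x}-\psi_0\|\to0$ as $\tilde x\to0$. This is the quantum version of a continuous curve of data with $C_1\propto\tilde x$.

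For a bounded Borel function $f$, let $\langle f\rangle_{\tilde x,\phi}$ be the expectation of $f(\hat D)$ in the evolved state. The family forms a *permanent spike* if, for some $f$ and some points $\tilde x(\phi)\to0$,

$$
\liminf_{\phi\to\infty}\big|\langle f\rangle_{\tilde x(\phi),\phi}-\langle f\rangle_{0,\phi}\big|>0 . \tag{8}
$$

The dependence of (5) on $\tilde x$ is essential. If all members of a continuous family evolved under one unitary operator, the difference in (8) would never exceed $2\|f\|_\infty\|\psi_{\tilde x}-\psi_0\|$. This explains why the families of [5] do not sharpen.

### C. Solving the dynamics at the centre

**Proposition 2.** *(i) The operator $\hat W_0$ is essentially self-adjoint on $C_c^\infty$. For every bounded continuous $G$, $G(\hat W_{\tilde x})\to G(\hat W_0)$ strongly as $\tilde x\to0$.*

*(ii) For every contracting $\psi$, the limit*

$$
\mathcal A\psi=\lim_{t\to\infty}e^{it\lambda(\hat D)}e^{-it\hat W_0}\psi \tag{9}
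$$

*exists and belongs to $L^2(\Lambda)$. If $\psi$ is physical, it belongs to $L^2(\Lambda_\kappa)$.*

*Proof.* Put $u_2=-\theta+y$ and $u_3=-\theta-y$, and Fourier transform in $u_1$. On the fibre $k_1=-m\neq0$,

$$
\hat W_0=4m\,[\hat D_\theta-H(\theta)]-2m^2,\qquad H(\theta)=\frac{\hat D_y^2}{2m}+\frac{e^{-2\theta}}{8m}(e^y-\sigma e^{-y})^2 , \tag{10}
$$

where $\hat D_\theta=-i\partial_\theta$ and $\hat D_y=-i\partial_y=\hat D_2-\hat D_3$.

The Appendix shows that the $H(\theta)$ have a common domain $\mathcal D$. It also provides a unitary propagator $U(\theta)$ that preserves $\mathcal D$ and solves $-i\partial_\theta U=HU$. Hence $\hat D_\theta-H=U\hat D_\theta U^*$.

The functions $\chi(\theta)U(\theta)\xi$, with $\chi\in C_c^\infty$ and $\xi\in\mathcal D$, span a core of this operator. They have compact support in $\theta$ and belong to $H^1(\mathbb R;L^2)\cap L^2(\mathbb R;\mathcal D)$. Cutting off in $y$ and mollifying shows that $C_c^\infty(\mathbb R^2)$ is also a core.

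A deficiency vector of $\hat W_0$ gives a deficiency vector of almost every fibre, as one sees by testing against products of test functions. It therefore vanishes. Next, for $\psi\in C_c^\infty$,

$$
(\hat W_{\tilde x}-i)^{-1}(\hat W_0-i)\psi-\psi=(\hat W_{\tilde x}-i)^{-1}(\hat W_0-\hat W_{\tilde x})\psi\to0 .
$$

The vectors $(\hat W_0-i)\psi$ are dense, so the resolvents converge strongly. This proves (i) [12, Theorem VIII.20].

For (ii), take $m>0$, and put $U_f(\theta)=e^{i\theta\hat D_y^2/2m}$ and $\rho=4mt$. By (10),

$$
\big(e^{it\lambda(\hat D)}e^{-it\hat W_0}\psi\big)(\theta)=U_f(\theta)\,[U_f^*U](\theta+\rho)\,U(\theta)^*\psi(\theta).
$$

By the Appendix, the bracket converges strongly as $\rho\to\infty$, and the range of its limit lies in $|\hat D_y|\le m$. Up to a null set, this condition defines $\Lambda$. Dominated convergence in $(m,\theta)$ proves (9). The last assertion follows because $\mathcal A$ intertwines $\hat W_0$ with $\lambda(\hat D)$. ∎

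By (i), every normalized contracting physical $\psi_0$ belongs to an admissible family: project it onto the physical subspace of $\hat W_{\tilde x}$ and normalize. Also by (i), $\langle f\rangle_{\tilde x,\phi}$ is continuous at $\tilde x=0$ for each finite $\phi$. A spike in the sense of (8) is therefore produced by the evolution.

### D. Solving the dynamics near the centre

For $\nu>0$, the solution of $-\varphi''+\frac14e^{2x}\varphi=\nu^2\varphi$ that decays at $+\infty$ is

$$
\varphi_\nu(x)=\frac{2\cdot4^{-i\nu}}{\Gamma(i\nu)}K_{i\nu}(e^x/2)=A_-e^{-i\nu x}+A_+e^{i\nu x}. \tag{11}
$$

Its reflection coefficient $S(\nu)=4^{-2i\nu}\Gamma(-i\nu)/\Gamma(i\nu)$ has modulus one. Use the power series of $K_{i\nu}$ for $x\le1$, its exponential decay for $x\ge0$, and a partition of unity. This gives smooth amplitudes $A_\pm(\nu,x)$ such that

$$
A_--1,\ \ A_+-S=O(e^{2x})\quad(x\le0),\qquad A_\pm=O(e^{-x})\quad(x\ge0). \tag{12}
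$$

These bounds hold with all derivatives, locally uniformly in $\nu$.

Suppose the trajectory of $k$ meets the walls $I_1,I_2,\dots$. Let $k^{(j)}$ be its momentum after $j$ reflections, and let $g_j=r_{I_j}\cdots r_{I_1}$, so that $k^{(j)}\cdot g_jz=k\cdot z$. Put $\nu_j=v_{I_j}(k^{(j-1)})/4$ and $S_j=S(\nu_1)\cdots S(\nu_j)$, with $S_0=1$. For $b$ supported where the sequence of walls is constant, define

$$
F_j(t)=\int\frac{d^3k}{(2\pi)^{3/2}}\,b\,S_j\,e^{i(Lk_1-t\lambda)}\,e^{ik^{(j)}\cdot z}, \tag{13}
$$

$$
E_j(t)=\int\frac{d^3k}{(2\pi)^{3/2}}\,b\,S_{j-1}\,e^{i(Lk_1-t\lambda)}\,e^{\frac i2(k^{(j-1)}+k^{(j)})\cdot z}\,\varphi_{\nu_j}(z_{I_j}). \tag{14}
$$

Then $F_0(t)=e^{-it\lambda(\hat D)}b$, and every $F_j$ evolves freely. The packet $E_j$ solves the Schrödinger equation of the one-wall operator $\lambda(\hat D)-\frac12e^{2z_{I_j}}$.

Fix $k_0\in\Lambda_\kappa$ and a final time $\tau_f\in(0,\tau_*)$ that is not a reflection time. We also allow $\tau_f=\infty$ if $\lambda>0$ and $k_0$ is regular for $s=0$. Cut $[0,\tau_f]$ at the midpoints between consecutive reflections. Set $\Phi(t)=E_j(t)$ when $t/L$ lies in the $j$-th piece. If there is no reflection, set $\Phi=F_0$.

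**Lemma 3.** *Let $\mathcal T\subset[0,\tau_f]$ be a closed set containing no reflection time of $k_0$. There are a ball $B$ about $k_0$ and an $\epsilon>0$ with the following properties. For $b\in C_c^\infty(B)$ and every $N$,*

$$
\|e^{-i(t'-t)\hat W}\Phi(t)-\Phi(t')\|\le C_Nt^{-N}\qquad(1\le t\le t'\le L\tau_f). \tag{15}
$$

*If $t\geq 1$, $t/L\in\mathcal T$ and $j$ reflections have occurred, then $\|\Phi(t)-F_j(t)\|\le C_Nt^{-N}$. The norm of $F_j(t)$ outside $\{\max_Iz_I\le-\epsilon t\}$ then obeys the same bound. The constants are independent of $L\geq1$ and of the extension. At $\tilde x=0$, Eq. (15) holds with $\Phi=F_0$ for all $1\le t\le t'$.*

*Proof.* Add the cut points to $\mathcal T$. If there is no reflection, take $\mathcal T=[0,\tau_f]$. Let $Z(t)=LX(t/L)$ be the trajectory of $k_0$. Choose $\epsilon$ so that

$$
Z_J(t)\le-5\epsilon t \tag{16}
$$

holds for $J\ne I_j$ on the $j$-th piece, and for all $J$ when $t/L\in\mathcal T$. This is possible because $X_J(\tau)/\tau$ is continuous and negative on these sets. Its limits at $\tau=0$, and at $\tau=\infty$ if $\tau_f=\infty$, are negative or $-\infty$.

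Put $\delta=\epsilon/8$. Take $B$ so small that, on its closure, $\lambda\neq0$, the sequence of walls is constant, and $|g_j(v(k)-v(k_0))|\le\delta/2$ for all $j$.

*Localization.* The phase in (13) has $k$-gradient $g_j^{-1}z+Le_1-tv(k)$ and Hessian $O(t)$. Repeated integration by parts shows that $F_j$ and its $z$-derivatives are

$$
O(|z-Z^{(j)}|^{-N})\quad\text{for }|z-Z^{(j)}|\ge\delta t,\qquad Z^{(j)}=g_j(tv(k_0)-Le_1).
$$

By (11), $E_j$ is the sum of the integrals $F_{j-1}$ and $F_j$, with the extra amplitudes $A_-$ and $A_+/S$ respectively. Their $k$-derivatives are bounded uniformly in $z$, so each term obeys the same estimate.

One of the centres $Z^{(j-1)},Z^{(j)}$ is $Z$. The other has $I_j$-component $d\ge0$ and lies at distance $2\sqrt3\,d$ from $Z$.

- If $d\le2\delta t$, both terms are concentrated within $8\delta t$ of $Z$.
- If $d\ge2\delta t$, then (12) shows that the term centred behind the wall is $O(t^{-N})$. It also shows that the other term differs from the free packet by $O(t^{-N})$.

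In both cases $E_j$ is $O(t^{-N})$ in $H^1$ outside the ball $|z-Z|\le\epsilon t$. The second case applies on $\mathcal T$ by (16), which proves the assertions about $F_j$.

*Propagation.* Take a smooth $\chi$ that equals 1 on the unit ball and is supported in the ball of radius 2. Put $\chi_t=\chi((z-Z(t))/\epsilon t)$. Then $\chi_t\Phi(t)\in C_c^\infty$, so every extension acts on it as the differential operator.

On each piece, $(i\partial_t-\hat W)\chi_t\Phi$ consists of two kinds of terms. Those containing derivatives of $\chi_t$ are $O(t^{-N})$ by localization. The others contain a potential term $e^{z_J+z_{J'}}$ with $J\ne I_j$, or any potential term if there is no reflection. By (16), these potentials are $O(e^{-\epsilon t})$ on the support of $\chi_t$.

At the $j$-th cut point, both adjacent packets equal $F_j$ up to $O(t^{-N})$. Duhamel's formula now gives (15). At $\tilde x=0$ wall 1 is absent, and the same argument applies to $F_0$ in the coordinates $u$. ∎

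In particular, $\lim_{t\to\infty}e^{it\hat W_0}e^{-it\lambda(\hat D)}b$ exists for a dense set of $b\in L^2(\Lambda_\kappa)$. It is a contracting physical state, and $\mathcal A$ maps it to $b$. Hence $\mathcal A$ is a **unitary** map from the contracting physical states onto $L^2(\Lambda_\kappa)$.

It remains to pass from $t$ to the clock $\phi$. Let $\Xi$ be one of the packets (13), (14). Let $\widetilde\Xi(\phi)$ be the same integral with $t\lambda$ replaced by $\phi h(\lambda)$.

**Lemma 4.** *Let $\mathcal I\subset(0,\infty)$ be a compact interval whose interior contains $1/p(k)$ for all $k\in\bar B$. Suppose that, for every $N$, the bound $\|e^{-it\hat W}\psi-\Xi(t)\|=O(\phi^{-N})$ holds uniformly for $t\in\phi\mathcal I$. Then, for every $N$,*

$$
\|e^{-i\phi h(\hat W)}\psi-\widetilde\Xi(\phi)\|=O(\phi^{-N}),
$$

*and $\psi$ lies within $O(\phi^{-N})$ of the physical subspace.*

*Proof.* Choose $\omega\in C_c^\infty(\{-\kappa\lambda>0\})$ equal to 1 on $\lambda(B)$, with $h'(\operatorname{supp}\omega)$ in the interior of $\mathcal I$. Write

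$$
\omega(\lambda)e^{-i\phi h(\lambda)}=\int G_\phi(t)e^{-it\lambda}\,dt .
$$

The kernel $G_\phi$ is bounded. Outside $\phi\mathcal I$ it is $O((\phi+|t|)^{-N})$, by integration by parts. The localization estimate gives $\|\Xi(t)\|\le C(1+|t|)^{3/2}$ for all real $t$, uniformly in $L$. Therefore

$$
\omega(\hat W)e^{-i\phi h(\hat W)}\psi=\int G_\phi(t)\,\Xi(t)\,dt+O(\phi^{-N})=\widetilde\Xi(\phi)+O(\phi^{-N}).
$$

The same argument applied to $\omega(\lambda)e^{-it_0\lambda}$, with $t_0=\phi/p(k_0)$, gives $\omega(\hat W)\psi=\psi+O(\phi^{-N})$. Both assertions follow. ∎

## IV. QUANTUM SPIKES

### A. The profile of $\hat D_I$

**Theorem 5.** *Let $\psi_{\tilde x}$ be an admissible family, let $a=\mathcal A\psi_0$, and let $s\in[0,\infty]$. If $\kappa=+1$, assume that $s>s_*(k)$ for almost every $k$ with $a(k)\neq0$. Suppose that*

$$
\tilde x\to0,\qquad\phi\to\infty,\qquad \phi^{-1}\ln(1/|\tilde x|)\to s,
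$$

*where $\tilde x=0$ counts as $s=\infty$. Then, for every bounded Borel $f$ and every choice of self-adjoint extensions,*

$$
\langle f\rangle_{\tilde x,\phi}\ \longrightarrow\ M_f(s):=\int|a(k)|^2\,f(R_sk)\,d^3k . \tag{17}
$$

*In the same limit, each $\hat C_I$ tends to zero in probability.*

*Proof.* Fix a sequence as in the statement. By (c), we can approximate $a$ in $L^2$ by a smooth function $a'$ with compact support in the regular set.

For each $k_0$ in this support, apply Lemma 3 with $\mathcal T=[0,\eta]\cup\mathcal J$, where $\eta$ precedes the first reflection. The interval $\mathcal J$ is free of reflections and ends at $\tau_f$. It is chosen as follows:

- for $0<s<\infty$, it is a closed neighbourhood of $\tau_s(k_0)$;
- for $s=0$, it is a half-line beyond the last reflection;
- for $s=\infty$, it is $[0,\eta]$.

Shrink $B$ and choose $\mathcal I$ so that eventually $t/L\in\mathcal J$ for all $t\in\phi\mathcal I$. A partition of unity writes $a'$ as a finite sum of amplitudes $b$ supported in such balls.

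*Approximation of the state.* For each $b$, let $j$ be the number of reflections before $\mathcal J$. Put $\psi_b=e^{it_0\hat W}F_j(t_0)$, with $t_0=\phi/p(k_0)$. Lemmas 3 and 4 give

$$
e^{-i\phi h(\hat W)}\psi_b=\widetilde F_j(\phi)+O(\phi^{-N}).
$$

For fixed $T\ge1$, Lemma 3 also gives $\|\psi_b-e^{iT\hat W}e^{-iT\lambda(\hat D)}b\|\le C/T$ eventually, with $C$ independent of $T$. By Proposition 2(i) and admissibility,

$$
\limsup\Big\|\sum_b\psi_b-\psi_{\tilde x}\Big\|\le\frac CT+\|e^{-iT\lambda(\hat D)}a'-e^{-iT\hat W_0}\psi_0\| .
$$

As $T\to\infty$, the right side tends to $\|a'-a\|$ by (9). Unitarity of (7) then yields

$$
\limsup\Big\|\Psi_{\tilde x}(\phi)-\sum_b\widetilde F_j(\phi)\Big\|\le\|a'-a\| . \tag{18}
$$

*Absence of interference.* Group the terms of the sum by their sequence of walls $\alpha$, and let $g_\alpha$ be the corresponding product of reflections. Amplitudes in different groups have disjoint supports. For $s=\infty$ there is only one group, and its momentum density is $|a'|^2$.

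For $s<\infty$, the Fourier transform in $z$ of the group $\alpha$ is

$$
\beta_\alpha(k')\exp\big[iL\,k'\cdot g_\alpha e_1-i\phi h(\lambda(k'))\big],\qquad k'=R_sk .
$$

Here $\beta_\alpha$ is independent of $L$ and $\phi$, and $|\beta_\alpha(k')|=|a'(k)|$. Since $|\det r_I|=1$, the diagonal terms in the expectation of $f(\hat D)$ add up to $\int|a'|^2f(R_sk)\,d^3k$.

A cross term is the integral of $f\bar\beta_\alpha\beta_{\alpha'}$ against $\exp[iLk'\cdot(g_{\alpha'}e_1-g_\alpha e_1)]$. If $g_\alpha e_1\ne g_{\alpha'}e_1$, it tends to zero by the Riemann–Lebesgue lemma.

If $g_\alpha e_1=g_{\alpha'}e_1$, then $\beta_\alpha$ and $\beta_{\alpha'}$ have disjoint supports. Otherwise, by (4), two trajectories would have the same position and velocity at the time $1/(sp(k'))$, or at all late times if $s=0$. Running the billiard backwards would then give $\alpha=\alpha'$.

Letting $a'\to a$ in (18) proves (17).

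Finally, $\widetilde F_j(\phi)=\int G_\phi(t)F_j(t)\,dt$. By Lemma 3, this is negligible outside a region where all $|C_I|\le e^{-c\phi}$, with $c>0$. Together with (18), this proves the last assertion. ∎

### B. Which states form a spike

**Corollary 6.** *Consider an admissible family with $a=\mathcal A\psi_0$.*

*(i) For $\kappa=-1$, it forms a permanent spike if and only if*

$$
\mathcal P:=\int_{k_2+k_3>k_1}|a(k)|^2\,d^3k>0 . \tag{19}
$$

*If $f$ is the indicator function of $\{k_2+k_3>k_1\}$, then*

$$
\lim_{\phi\to\infty}\langle f\rangle_{0,\phi}=\mathcal P,\qquad\lim_{\substack{\tilde x\to0\\ \tilde x\neq0}}\ \limsup_{\phi\to\infty}\,\langle f\rangle_{\tilde x,\phi}=0 . \tag{20}
$$

*Every value $\mathcal P\in[0,1]$ occurs. The states $\psi_0$ without a spike lie in a proper closed subspace of the contracting physical states.*

*(ii) For $\kappa=+1$, it forms a permanent spike whenever $a$ has compact support in $\Lambda_\kappa$.*

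*In both cases the spike is visible in every bounded, strictly increasing function of $\hat D_1$, on both sides of $\tilde x=0$.*

*Proof.* Let $f$ be a bounded, strictly increasing function of $k_1$. By (a), $M_f(s)>M_f(\infty)$ exactly when $\{w_1>s\}$ has positive weight. For any such $s>0$ allowed in Theorem 5, the points $\tilde x=\pm e^{-s\phi}$ satisfy (8).

For $\kappa=-1$, such an $s$ exists when $\mathcal P>0$. If $\mathcal P=0$, then $R_sk=k$ almost everywhere with respect to $|a|^2d^3k$, for all $s$. Since $[0,\infty]$ is compact, (17) then excludes (8).

The limits (20) are the cases $s=\infty$ and $s=0$ of (17). For the second limit, choose the times $\phi$ so that $L/\phi\to0$, and use $v_1(R_0k)\le0$. The remaining claims in (i) follow from the unitarity of $\mathcal A$.

For $\kappa=+1$, property (b) gives $\max s_*<\max w_1$ on the support of $a$. Any $s$ strictly between these numbers works. ∎

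For $\kappa=-1$, the number $\mathcal P$ is the probability that the centre ends with a negative Kasner exponent in direction 1. Its neighbours end with all three exponents positive, with probability tending to one as $\tilde x\to0$.

The profile $M_f(s)$ is continuous, by (c) and dominated convergence. For increasing functions of $k_1$ it is monotone, with its minimum at the centre. The step of (3) at $s=w_1$ is therefore spread over the distribution of $w_1$. Each reflected component still has $D_1$ raised by at least the classical amount $2\nu$.

### C. The profile of $\hat C_1$

Theorem 5 shows that the spike in $\hat C_1$ fades. For smooth packets we can find its rate and shape.

**Theorem 7.** *Let $0<s<\infty$, and let $b\in C_c^\infty(\Lambda_\kappa)$ be normalized. Suppose that, on its support, $v_1>0$, $k_2k_3\neq0$, $s>s_*$, and at most one reflection occurs in $[0,\tau_s]$. Put $\psi_0=\mathcal A^{-1}b$. For small $\tilde x\neq0$, let $\psi_{\tilde x}$ be the normalized physical projection of $e^{i\sqrt L\,\hat W}e^{-i\sqrt L\,\lambda(\hat D)}b$.*

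*This family is admissible. For every bounded Borel $\gamma$ with $|\gamma(c)|\le\mathrm{const}\,|c|$, at $\tilde x=\pm e^{-s\phi}$,*

$$
\lim_{\phi\to\infty}\phi\,\langle\gamma(\hat C_1)\rangle=\int d^3k\,|b(k)|^2\,\delta(w_1(k)-s)\int dx\,\gamma(\pm e^x)\,|\varphi_\nu(x)|^2 . \tag{21}
$$

For $\kappa=-1$, the hypotheses hold for all $s$ if $b$ is supported where $v_1>0$, $v_2+2v_1<0$ and $v_3+2v_1<0$.

*Proof.* Split $b$ into finitely many pieces. Apply Lemma 3 with $\tau_f$ later than both $\tau_s$ and the first reflection, but earlier than any second reflection. Since $\sqrt L/L\to0$, we have $E_1(\sqrt L)=F_0(\sqrt L)+O(L^{-N})$.

Equation (15) then verifies the hypothesis of Lemma 4 for the unprojected state. Projection and normalization therefore change it only by $O(L^{-N})$, and

$$
\Psi_{\tilde x}(\phi)=\widetilde E_1(\phi)+O(\phi^{-N}).
$$

By Lemma 3, $\psi_{\tilde x}$ is eventually within $C/T$ of $e^{iT\hat W}e^{-iT\lambda(\hat D)}b$, for each fixed $T\geq1$. Proposition 2 gives $\psi_{\tilde x}\to\psi_0$.

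Plancherel's theorem in $(z_2,z_3)$ now yields

$$
\langle\gamma(\hat C_1)\rangle=\int dk_2\,dk_3\,dx\ \gamma(\pm e^x)\left|\int\frac{dk_1}{\sqrt{2\pi}}\,b\,\varphi_\nu(x)\,e^{i\phi[sk_1-h(\lambda)]}\right|^2+O(\phi^{-N}).
$$

The phase is stationary where $w_1=s$. From $p^2=\kappa(4\nu^2-16k_2k_3)$ we obtain

$$
\frac{\partial w_1}{\partial k_1}=\frac{64\kappa k_2k_3}{p^3}\neq0 .
$$

For fixed $(k_2,k_3)$, the conditions $\nu>0$ and $-\kappa\lambda>0$ define an interval of $k_1$. Hence there is at most one stationary point, and it is nondegenerate.

By stationary phase, $\phi$ times the squared modulus equals $|b\,\varphi_\nu(x)|^2/|\partial_{k_1}w_1|$ at that point, up to an error $O(\phi^{-1})$. By (11) and (12), the error constant grows at most polynomially as $x\to-\infty$ and decays exponentially as $x\to+\infty$. It is therefore integrable against $|\gamma(\pm e^x)|$, and (21) follows. ∎

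Let $\gamma(c)$ be $c$ truncated at $\pm c_0$, and let $c_0\to\infty$ on the right side of (21). We use $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$ and $\int_0^\infty K_{i\nu}(r)^2dr=\pi^2/(4\cosh\pi\nu)$ [13]. The profile becomes

$$
\mathrm{sgn}(\tilde x)\int d^3k\,|b(k)|^2\,\delta(w_1(k)-s)\;2\pi\nu\tanh(\pi\nu). \tag{22}
$$

It is odd in $\tilde x$, like the classical profile. The classical pulse (3) has area $2\pi\nu$ as a function of $L$, so $\tanh\pi\nu$ is the quantum correction. The factor $1/\phi$ in the amplitude reflects the spreading of the packet: only a fraction of order $1/\phi$ is at the wall at a given time.

## V. CONCLUSIONS

Strange spikes survive the quantization of the constraint (1) as permanent structures. With an ordinary scalar field they form for an open dense set of contracting physical states, characterized by (19). Their width decreases exponentially in $\phi$, and their height in $\hat D_1$ does not decay. The limiting profile (17) includes all later bounces and does not depend on the self-adjoint extension.

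The results concern probability distributions and bounded observables. We have not proved convergence of the untruncated means of $\hat C_1$ and $\hat D_1$. For $\kappa=+1$, the profile is determined only for $s>s_*$, where the billiard description holds. As in [4,5], different values of $\tilde x$ evolve independently. The effect of spatial gradients on these spikes remains open.

## APPENDIX: RECEDING WALLS

We prove the properties of $H(\theta)$ used in Proposition 2. Changing the sign of $m$ only changes the sign of $H$, so take $m>0$. The cross term $-\sigma e^{-2\theta}/4m$ in (10) contributes a phase that converges as $\theta\to\infty$, and we drop it. After complex conjugation the equation is $i\partial_\theta\xi=H\xi$, where

$$
H=H_f+V,\qquad H_f=\frac{\hat D_y^2}{2m},\qquad V=V_++V_-,\qquad V_\pm=\frac{e^{2(\pm y-\theta)}}{8m}.
$$

We show that every solution is asymptotic to a free one with momentum in $[-m,m]$.

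**The propagator.** Since $\partial_y^2V=4V$, integration by parts on $C_c^\infty$ gives

$$
\mathrm{Re}\langle H_f\xi,V\xi\rangle=\frac1{2m}\|V^{1/2}\partial_y\xi\|^2-\frac1m\langle V\rangle\ge-\frac1m\langle V\rangle . \tag{A1}
$$

Thus the graph norm of $H$ controls $H_f\xi$ and $V\xi$ separately. As $V$ is smooth and nonnegative, $H$ is essentially self-adjoint on $C_c^\infty$ [12, Theorem X.28]. Its domain is therefore

$$
\mathcal D=\{\xi\in H^2(\mathbb R):\cosh(2y)\,\xi\in L^2\}.
$$

Kato's theorem [14] applies to self-adjoint operators that have a common domain and are strongly $C^1$ on it. It gives a unitary propagator whose solutions with data in $\mathcal D$ are $C^1$ in $L^2$ and continuous in $\mathcal D$. By density, it suffices to consider such a solution, normalized to one.

**Energy estimates.** For two such solutions, $\partial_\theta\langle\eta,H\xi\rangle=-2\langle\eta,V\xi\rangle$. Taking $\eta=\xi$ shows that $\|\hat D_y\xi\|$ is bounded for $\theta\geq0$, and that $\int_0^\infty\langle V\rangle\,d\theta<\infty$.

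Letting $\eta$ vary gives Duhamel's formula for $H\xi$, with source $-2V\xi$. Hence, by (A1),

$$
\partial_\theta\|H\xi\|^2=-4\,\mathrm{Re}\langle H\xi,V\xi\rangle\le-4\|V\xi\|^2+\frac4m\langle V\rangle .
$$

It follows that $\int_0^\infty\|V\xi\|^2d\theta<\infty$.

**A shifted pseudo-conformal estimate.** For a constant $c>0$, put $\rho=\theta+c$ and

$$
P_c=\frac{(my-\rho\hat D_y)^2}{2m}+\rho^2V .
$$

This operator is bounded from $\mathcal D$ to $L^2$. Computing its commutator with $H$ on $C_c^\infty$, and extending the result to $\mathcal D$, gives

$$
\partial_\theta\langle P_c\rangle=\rho\,\langle2V+y\partial_yV+\rho\,\partial_\theta V\rangle=2\rho\sum_\pm\langle(1\pm y-\theta-c)V_\pm\rangle .
$$

Since $1+x\le2e^{2x}$ for all real $x$, the right side is at most $32m\rho\,e^{-2c}\|V\xi\|^2$.

Fix a large final time $\theta$, take $c=\ln\theta$, and integrate from $0$ to $\theta$. The initial value is $O(c^2)$ and the integral is bounded, so $\langle P_c\rangle\le C\ln^2\theta$. Because $\|\hat D_y\xi\|$ is bounded, we obtain

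$$
\|(my-\theta\hat D_y)\xi\|\le C\ln\theta,\qquad\langle V\rangle\le C\theta^{-2}\ln^2\theta . \tag{A2}
$$

**Convergence.** Define $\zeta_\theta(Y)=\theta^{1/2}e^{-im\theta Y^2/2}\xi(\theta,\theta Y)$. It satisfies

$$
i\partial_\theta\zeta=\frac{\hat D_Y^2\zeta}{2m\theta^2}+V_\theta\zeta,\qquad V_\theta=\frac1{8m}\sum_\pm e^{2\theta(\pm Y-1)} .
$$

The first bound in (A2) says that $\|\hat D_Y\zeta_\theta\|\le C\ln\theta$.

Let $\Theta\le\theta_1\le\theta\le\theta_2\le2\Theta$, with $\Theta$ large. Jensen's inequality, (A2) and $\theta/\theta_2\ge1/2$ give

$$
\int e^{2\theta(\pm Y-1)}|\zeta_{\theta_2}|^2dY\le\Big(\int e^{2\theta_2(\pm Y-1)}|\zeta_{\theta_2}|^2dY\Big)^{\theta/\theta_2}\le C\,\frac{\ln\Theta}{\Theta}.
$$

By the Cauchy–Schwarz inequality,

$$
\|\zeta_{\theta_2}-\zeta_{\theta_1}\|^2=2\,\mathrm{Re}\int_{\theta_1}^{\theta_2}\langle\zeta_{\theta_2},\partial_\theta\zeta_\theta\rangle\,d\theta\le C\Theta\left[\frac{\ln^2\Theta}{\Theta^2}+\Big(\frac{\ln\Theta}{\Theta}\Big)^{3/2}\right].
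$$

The square root of the right side is summable over dyadic $\Theta$. Hence $\zeta_\theta$ converges in $L^2$. Its limit vanishes for $|Y|>1$, because $\langle V\rangle$ is bounded.

For a free solution $e^{-i\theta H_f}\eta$, the same transformation converges to a constant multiple of $\hat\eta(mY)$ [12, Theorem IX.31]. Choose $\eta$ so that the two limits agree. Then $\|\xi(\theta)-e^{-i\theta H_f}\eta\|\to0$, and $\hat\eta$ is supported in $[-m,m]$. ∎

## REFERENCES

1. V. A. Belinskii, I. M. Khalatnikov and E. M. Lifshitz, Adv. Phys. **19**, 525 (1970); **31**, 639 (1982).
2. A. Ashtekar, A. Henderson and D. Sloan, Phys. Rev. D **83**, 084024 (2011).
3. B. K. Berger and V. Moncrief, Phys. Rev. D **48**, 4676 (1993); A. D. Rendall and M. Weaver, "Manufacture of Gowdy spacetimes with spikes," arXiv:gr-qc/0103102.
4. E. Czuchry, D. Garfinkle, J. R. Klauder and W. Piechocki, "Do spikes persist in a quantum treatment of spacetime singularities?," arXiv:1605.04648.
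5. A. Góźdź, W. Piechocki, G. Plewa and T. Trześniewski, "Hunting for gravitational quantum spikes," Universe **7**, 49 (2021), arXiv:2003.03990.
6. T. Damour, M. Henneaux and H. Nicolai, Class. Quantum Grav. **20**, R145 (2003); A. Kleinschmidt, M. Koehn and H. Nicolai, "Supersymmetric quantum cosmological billiards," arXiv:0907.3048.
7. V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP **36**, 591 (1973); H. Ringström, Ann. Henri Poincaré **2**, 405 (2001).
8. A. Ashtekar, R. Tate and C. Uggla, Int. J. Mod. Phys. D **2**, 15 (1993); H. Bergeron, O. Hrycyna, P. Małkiewicz and W. Piechocki, "Quantum theory of the Bianchi II model," arXiv:1405.7887.
9. S. Lo Franco and G. Montani, "Is the BKL map an intrinsic feature of the Quantum Mixmaster Universe?," J. High Energy Astrophys. (2025).
10. J. S. Howland, Math. Ann. **207**, 315 (1974).
11. J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979); Y. Tsutsumi and K. Yajima, Bull. Amer. Math. Soc. **11**, 186 (1984).
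12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I–III (Academic Press).
13. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formulas 8.332 and 6.576.4.
14. T. Kato, J. Math. Soc. Japan **5**, 208 (1953); J. Schmid and M. Griesemer, Math. Phys. Anal. Geom. **17**, 265 (2014).
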